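# Translated components and homology inclusion of complex line arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a formula for the positive-dimensional part of the characteristic variety of a complex line arrangement, in terms of the combinatorics and of Rodau's homology inclusion. We then study the multiple fibres which produce the translated components. We show that a fibre of multiplicity $m$ is a union of lines as soon as $m|\chi|>3$, where $\chi<0$ is the orbifold Euler characteristic of the pencil. We also prove that the pencil of a multinet never has a multiple fibre. It follows that every translated component of order at least five comes from the pencil of a multinet, and that real arrangements have no translated component of dimension greater than one.

## 1. Introduction

O. Zariski first distinguished plane curves with the same singularities by the homology of their cyclic covers. The modern form of his invariant is the *characteristic variety*. For a line arrangement $\mathcal A\subset\mathbb{CP}^2$ with complement $M$, it is the set
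$$V(\mathcal A)=\{\xi\in\operatorname{Hom}(H_1(M),\mathbb C^*)\mid H^1(M,\mathbb C_\xi)\neq0\}.$$
G. Rybnikov [Ryb11] showed that the combinatorics of $\mathcal A$ does not determine $\pi_1(M)$. Whether it determines $V(\mathcal A)$ is a long-standing problem.

By D. Arapura [Ara97], the components of $V(\mathcal A)$ are cosets of subtori, and those of positive dimension come from pencils of curves. The components containing $1$ are combinatorial [CS99, LY00], and M. Falk and S. Yuzvinsky [FY07] described them by *multinets*. The other positive-dimensional components are called *translated*. The *order* of such a component is its order as a coset.

A. Suciu [Suc02] found the first translated component, and A. Dimca [Dim07] related these components to multiple fibres. G. Denham and A. Suciu [DS14] constructed examples by deleting a multiple line from a multinet, and Suciu asked whether all examples arise in this way [Suc14, Problem 3.12]. Y. Liu and W. Xie [LX24] gave a counterexample of order two. J. V. Pereira and S. Yuzvinsky [PY08, Yuz09] bounded the number of special fibres of the pencils involved. To our knowledge, it has remained open whether the pencil of a multinet can itself have a multiple fibre, which would give a translated component of dimension at least two. F. Li and Y. Liu [LL21, Proposition 5.8] excluded this under additional combinatorial assumptions.

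A second family of invariants comes from the inclusion of the boundary manifold in the exterior of $\mathcal A$. It starts with the $\mathcal I$-invariant of E. Artal, V. Florens and B. Guerville-Ballé [AFG17], which Artal [Art14] related to the depth of individual characters. It includes the *homology inclusion* of A. Rodau [Rod25].

We prove three results.

- The combinatorics and the homology inclusion determine every positive-dimensional component of $V(\mathcal A)$, by an explicit formula (Theorem 3.3).
- In a pencil with orbifold Euler characteristic $\chi<0$, a member of multiplicity $m$ which is not a union of lines satisfies $m|\chi|\le3$ (Theorem 4.2).
- The pencil of a multinet has no multiple fibre (Theorem 5.1).

Consequently, translated components of order at least five come from multinets. A component of dimension at least two contains $1$ unless some coordinate is identically $-1$ on it, and this exception never occurs for real arrangements.

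These results do not decide whether $V(\mathcal A)$ is combinatorial. We do not determine its isolated points (see [XYZ26] for recent progress on the characters of the Milnor fibre). We also leave open whether the homology inclusion is really needed in the formula, and whether the exception above occurs over $\mathbb C$.

Section 2 recalls the relation between pencils and characters. Section 3 proves the formula. Section 4 bounds multiplicities by counting inflection points, and Section 5 treats multinets. Section 6 collects consequences and examples.

## 2. Pencils and characteristic varieties

### 2.1. Generalities

We write a character as $\xi=(\xi_L)_{L\in\mathcal A}$, where $\xi_L$ is its value on the meridian of $L$.

**Definition 2.1.** A *pencil* is a quotient $f$ of two coprime forms of the same degree $d>0$. Its members are denoted by $F_c$, for $c\in\mathbb{CP}^1$. The pencil is *primitive* if its generic member is irreducible. A member is *completely reducible* if all its components are lines.

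The *multiplicity* $m_c$ is the greatest common divisor of the multiplicities in $F_c$ of the components which do not belong to $\mathcal A$. If there are none, then $m_c=\infty$. The pencil is *hyperbolic* if
$$\chi(f):=2-\sum_c\Big(1-\frac1{m_c}\Big)<0.$$

By [FY07], a multinet is the same as a choice of at least three completely reducible members of a primitive pencil. These members are its *classes*.

Let $f$ be a primitive pencil with $k\ge2$ members of multiplicity $\infty$. Let $\mathbb T_f$ be the group of characters which are trivial on the generic fibre of $f|_M$.

**Theorem 2.2** ([Ara97, Dim07, ACM13]). *There is an isomorphism*
$$\mathbb T_f\simeq(\mathbb C^*)^{k-1}\times\prod_{m_c<\infty}\mathbb Z/m_c .$$
*If $m_c<\infty$ and a character has component $\tau$ in $\mathbb Z/m_c\subset\mathbb C^*$, then its value on a line of $\mathcal A$ of multiplicity $b$ in $F_c$ is $\tau^b$. The positive-dimensional components of $V(\mathcal A)$ are the connected components of the groups $\mathbb T_f$, the identity component being omitted when $k=2$.*

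**Theorem 2.3** ([Yuz09]). *If a primitive pencil has at least four completely reducible members, then they are all reduced.*

### 2.2. Base points

**Lemma 2.4.** *A hyperbolic pencil becomes a morphism after blowing up each base point once, and it is non-constant on every exceptional curve.*

*Proof.* Take the minimal resolution of the base points. The map $f$ is non-constant on each exceptional curve which is not blown up further. It therefore suffices to show that the first exceptional curve $E_p$ over a base point $p$ contains no base point.

Suppose that $q\in E_p$ is one, and let $E$ be an exceptional curve over $q$ on which $f$ is non-constant. At most one line of $\mathcal A$ has a strict transform through $q$. Remove this line and $E_p$ from a small ball around $q$. The result is an open set $U\subset M$ with abelian fundamental group.

Let $\Sigma\subset\mathbb{CP}^1$ be a sufficiently large finite set, and consider
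$$\pi_1(U\smallsetminus f^{-1}(\Sigma))\longrightarrow\pi_1(\mathbb{CP}^1\smallsetminus\Sigma)\longrightarrow G=\Big\langle x_c\ (c\in\Sigma)\ \Big|\ x_c^{m_c},\ \prod x_c\Big\rangle .$$
Loops in $E\smallsetminus f^{-1}(\Sigma)$ can be pushed into $U$, so the image has finite index. The curves of $U\cap f^{-1}(\Sigma)$ do not belong to $\mathcal A$, so their meridians map to $1$. The homomorphism thus factors through $\pi_1(U)$, and $G$ is virtually abelian. But $G$ contains a free group of rank two, because $\chi(f)<0$. ∎

All members of a hyperbolic pencil therefore have the same multiplicity $n_p$ at a base point $p$, and their tangent cones are pairwise coprime. From now on, sums over $p$ run over the base points. If $D$ and $D'$ are effective divisors supported on disjoint sets of members, Bézout's theorem gives
$$\sum_p\operatorname{mult}_pD\cdot\operatorname{mult}_pD'=\deg D\cdot\deg D'.\tag{2.1}$$
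In particular $\sum n_p^2=d^2$ and $\sum n_p\operatorname{mult}_pD=d\deg D$. The Cauchy–Schwarz inequality then gives
$$\sum_p(\operatorname{mult}_pD)^2\ge(\deg D)^2.\tag{2.2}$$

## 3. Homology inclusion

In this section $\mathcal A$ is non-exceptional in the sense of [Rod25]. Let $\Gamma$ be its incidence graph. Its vertices are the lines and the points of multiplicity greater than two. Each such point is joined to the lines through it, and two lines are joined when they meet in a double point. Every vertex $w$ has a meridian $\mu_w\in H_1(M)$. The meridian of a point is the sum of those of the lines through it.

Fix a graph ordering. A graphed embedding of $\Gamma$ in the boundary manifold induces a homomorphism $j:H_1(\Gamma)\to H_1(M)$. The homology inclusion $\mathcal J(\mathcal A)$ is the class of $j$ in a quotient of $\operatorname{Hom}(H_1(\Gamma),H_1(M))$, called the graph stabiliser.

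We need only one feature of the presentation in [Rod25, Section 7.2]. Every relation is a combination of maps $z\mapsto z_\varepsilon\,\mu_w$, where $z_\varepsilon$ is the coefficient of an edge $\varepsilon$ in the cycle $z$, and $w$ is adjacent to an endpoint of $\varepsilon$.

### 3.1. Admissible weights

Let $a\in\mathbb Z^{\mathcal A}$ have sum zero. Call a line *positive* or *negative* according to the sign of $a_L$. A *base point* of $a$ is a point lying on both a positive and a negative line.

Let $\Gamma_a^+$ be the full subgraph of $\Gamma$ spanned by the positive lines and by the point-vertices on them which are not base points. Define $\Gamma_a^-$ in the same way.

**Definition 3.1.** The weight $a$ is *admissible* if its entries have greatest common divisor $1$, the graphs $\Gamma_a^\pm$ are connected, and $\sum_{L\ni p}a_L=0$ at every base point.

In that case, put $T_a=\{(t^{a_L})\mid t\in\mathbb C^*\}$. Let $K_a$ be the group of characters such that:

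1. $\xi_L=1$ if $L$ is positive, or meets a positive line outside the base points;
2. $\prod_{L\ni p}\xi_L=1$ at every base point $p$.

All these objects are combinatorial.

**Lemma 3.2.** *For $\xi\in K_a$ and $z\in H_1(\Gamma_a^+)$, the number $\langle\xi,z\rangle:=\xi(j(z))$ depends only on $\mathcal J(\mathcal A)$.*

*Proof.* It suffices to check that $\xi(\mu_w)=1$ whenever $w$ is adjacent to a vertex of $\Gamma_a^+$. If $w$ is a base point, this is condition 2. If $w$ is a line meeting a positive line at a double base point, it follows from the two conditions together. In all other cases it follows from condition 1. ∎

This number is the $\mathcal I$-invariant of [AFG17] for the pair $(\xi,z)$.

### 3.2. Components of positive dimension

**Theorem 3.3.** *For an admissible weight $a$, put*
$$\mathbb T_a=T_a\cdot\{\xi\in K_a\mid\langle\xi,z\rangle=1\text{ for all }z\in H_1(\Gamma_a^+)\}.$$
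*The union of the positive-dimensional components of $V(\mathcal A)$ is*
$$\bigcup_{a\text{ admissible}}\overline{\mathbb T_a\smallsetminus T_a}.$$
*In particular, two arrangements with the same combinatorics and the same homology inclusion have the same positive-dimensional components.*

*Proof.* Let $a$ be admissible and put $f=\prod\ell_L^{a_L}$, where $\ell_L$ is an equation of $L$. Let $X$ be the blow-up of the base points. At each base point, the tangent cones of $F_0$ and $F_\infty$ are coprime and have the same degree. Hence $f$ is a morphism on $X$, and its fibres over $0$ and $\infty$ are the strict transforms of these members.

These two fibres are connected. The finite map in the Stein factorisation of $f$ is therefore a power map. It has degree one because $\gcd(a_L)=1$. Thus $f$ is primitive.

We claim that $\mathbb T_f=\mathbb T_a$. Let $\Delta$ be a small disc around $0$, and put $U=f^{-1}(\Delta)\subset X$. The set $U\cap M$ fibres over $\Delta\smallsetminus\{0\}$, and its fibre is the generic fibre of $f|_M$. The elements of $T_a$ are the pull-backs of the characters of $\mathbb C^*$. Hence $\mathbb T_f$ is the product of $T_a$ with the group of characters which are trivial on $U\cap M$.

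The complement of $M$ in $U$ is cut out by the exceptional curves and by the lines in condition 1. So $K_a$ is exactly the group of characters whose restriction to $U\cap M$ extends to $U$.

The set $U$ retracts onto the fibre over $0$. This fibre is a union of spheres whose first homology is $H_1(\Gamma_a^+)$. The embedded cycles of $\Gamma_a^+$ lie in $U$ once they are pushed close enough to the positive lines, and they generate $H_1(U)$. Thus $\xi\in K_a$ is trivial on $U\cap M$ if and only if $\langle\xi,\cdot\rangle=1$. This proves the claim.

If $k=2$, then $T_a$ is the identity component of $\mathbb T_f$. If $k\ge3$, it is nowhere dense in $\mathbb T_f$. In both cases $\overline{\mathbb T_a\smallsetminus T_a}$ is the contribution of $f$ in Theorem 2.2.

Conversely, every pencil which contributes in Theorem 2.2 is hyperbolic. The difference of two of its members of multiplicity $\infty$ is a weight. It is admissible by Lemma 2.4, by primitivity and by the connectedness of the fibres. ∎

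## 4. Inflection points of multiple fibres

Fix a hyperbolic pencil with Euler characteristic $\chi$, and a member $F=F_c$ which is not completely reducible. Let $C$ be the reduced union of the non-linear components of $F$. Write $r=\deg C$ and $r_p=\operatorname{mult}_pC$, so that $n_p\ge m_cr_p$. We show that $C$ has high contact with its tangents at every base point, and then compare this with the total number of its inflection points.

### 4.1. Contact at a base point

Take affine coordinates centred at a base point $p$, such that $x=0$ is not tangent to $F$. Write the Puiseux expansions of $C$ as $y_i=x\theta_i(x)$, for $1\le i\le r_p$. Put
$$\alpha_i=\operatorname{ord}(\theta_i-\theta_i(0)),\qquad\beta_i=\sum_{j\neq i}\operatorname{ord}(\theta_i-\theta_j).$$

**Lemma 4.1.** *There is an integer $e_p\ge n_p|\chi|$ such that $\alpha_i+\beta_i\ge e_p$ for every $i$.*

*Proof.* As in [PY08, Section 3], we use the radial vector field $\partial=x\partial_x+y\partial_y$. Let $G$ be another member and put $W=G\,\partial F-F\,\partial G$. Up to a constant, $W$ does not depend on the two members chosen. It is non-zero, since otherwise all members would be unions of lines through $p$.

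Let $q$ be a component of multiplicity $\mu$ of a member $F_{c'}$. Then $q^{\mu-1}$ divides $W$. If $q$ is a line through $p$, then $\partial q=q$, so $q^\mu$ divides $W$. If $q$ is not a line, then $\mu-1\ge\mu(1-1/m_{c'})$. Therefore
$$e_p:=\operatorname{ord}_pW-2n_p\ \ge\ n_p\sum_{c'}\Big(1-\frac1{m_{c'}}\Big)-2n_p=n_p|\chi|.$$

In the chart $y=x\theta$ we have $\partial=x\partial_x$. Fix $i$ and put $\theta_0=\theta_i(0)$. The function $G/x^{n_p}$ is a unit at $(0,\theta_0)$. Hence $x\partial_x(F/G)=W/G^2$ is divisible by $x^{e_p}$, and $F/G$ is congruent modulo $x^{e_p}$ to a function of $\theta$ alone. By uniqueness of Weierstrass preparation over $\mathbb C[x]/(x^{e_p})$, its Weierstrass polynomial is congruent to a power of $\theta-\theta_0$.

Let $J=\{j\mid\theta_j(0)=\theta_0\}$. The roots of this polynomial are the $\theta_j$ for $j\in J$, with multiplicities $\mu_j>0$, and possibly the constant $\theta_0$. Newton's identities give
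$$\sum_{j\in J}\mu_j(\theta_j-\theta_0)^s\equiv0\pmod{x^{e_p}}\qquad(s\ge1).$$
Put $\alpha=\min_J\alpha_j$, and group the terms of order $\alpha$ by their leading coefficients. The Vandermonde determinant shows that, for some $s\le|J|$, the sum has order exactly $s\alpha$. Thus $e_p\le|J|\alpha\le\alpha_i+\beta_i$. ∎

### 4.2. Bound on the multiplicity

**Theorem 4.2.** *If a member $F_c$ of a hyperbolic pencil is not completely reducible, then $m_c|\chi|\le3$.*

*Proof.* Let $q$ be an equation of $C$. Along a branch $y=y(x)$, the Hessian of $C$ is a non-zero constant times $q_y^3\,y''$. It has no common component with $C$, since $C$ contains no line.

At a base point we have $\operatorname{ord}y_i''=\alpha_i-1$ and $\operatorname{ord}q_y(x,y_i)=r_p-1+\beta_i$. The intersection number of $C$ with its Hessian at $p$ is therefore
$$\sum_i(\alpha_i+3\beta_i+3r_p-4)\ \ge\ r_p(e_p+3r_p-4).$$
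The total intersection number is $3r(r-2)$. Since $\sum r_p^2\ge r^2$ by (2.2), we obtain
$$\sum_pr_p(e_p-4)\le-6r.\tag{4.1}$$
So some base point of $C$ has $e_p\le3$. At this point $m_c|\chi|\le n_p|\chi|\le3$. ∎

### 4.3. Real fibres

**Proposition 4.3.** *If the curve $C$ and all the base points are real, then $m_c|\chi|<3$.*

*Proof.* For a real reduced curve $Z$, put $\sigma(Z)=\sum_{P\in\mathbb{RP}^2}(\operatorname{mult}_PZ-\rho_P)$, where $\rho_P$ is the number of real branches at $P$. The Klein–Schuh formula [Vir88] states that
$$\deg C-\sigma(C)=\deg C^\vee-\sigma(C^\vee),$$
where $C^\vee$ is the dual curve.

We also have $\deg C^\vee=r(r-1)-\sum_P\kappa_P$, where $\kappa_P$ is the intersection number at a singular point $P$ with a generic polar. Here $\kappa_P\ge\operatorname{mult}_PC$, and $\kappa_p=r_p(r_p-1)+\sum_i\beta_i$ at a base point. Hence
$$\sigma(C^\vee)\le r(r-2)-\sum_p\Big(r_p^2-2r_p+\rho_p+\sum_i\beta_i\Big).$$

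Use real coordinates at $p$, and let $I_p$ be the set of indices with $\theta_i(0)$ real. The dual of a branch at $p$ has multiplicity $\sum\alpha_i$, summed over the expansions of that branch. It is real exactly when the branch is real. So $\sigma(C^\vee)\ge\sum_p\big(\sum_{i\in I_p}\alpha_i-\rho_p\big)$. Lemma 4.1 and (2.2) now give $\sum_p(|I_p|e_p-2r_p)<0$. Adding (4.1), we find
$$\sum_p\big((r_p+|I_p|)e_p-6r_p\big)<0.$$

Suppose that $m_c|\chi|=3$, so that $e_p\ge3r_p$. If $r_p=1$, then $|I_p|=1$ and $e_p\ge3$. If $r_p\ge2$, then $e_p\ge6$. Every term is thus non-negative, which is a contradiction. ∎

## 5. Multiple fibres of multinets

This section is devoted to the following result.

**Theorem 5.1.** *If three members of a primitive pencil are completely reducible, then no other member is a proper power.*

Theorem 4.2 will leave only squares. To exclude them, we first bound the singularities of the foliation defined by the pencil, and then count along the lines of odd multiplicity.

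### 5.1. Invariant lines of a foliation

The following form of the inequality of A. du Plessis and C. T. C. Wall [dPW99] is standard.

**Lemma 5.2.** *Suppose that $N$ lines are invariant under a foliation of degree $\delta$ with isolated singularities. Let $N_q$ be the number of these lines through a multiple point $q$. Then*
$$\sum_q(N_q-1)(N_q-2)\le(N-1)(N-2)-2\delta(N-1-\delta).$$

*Proof.* The logarithmic derivations modulo the Euler derivation define a rank two bundle $\mathcal D$. Its Chern classes are $c_1=-(N-1)$ and $c_2=\sum(N_q-1)-(N-1)$, see [Sch00]. The foliation is a section of $\mathcal D(\delta)$ with finitely many zeros, so $c_2\ge\delta(N-1-\delta)$. Combine this with $\sum N_q(N_q-1)=N(N-1)$. ∎

### 5.2. Proof of Theorem 5.1

Let $\mathcal A$ be the union of the three classes. Suppose that another member is a proper power, and let $m\ge2$ be its multiplicity. It is not completely reducible, by Theorem 2.3. Since $\chi\le-2+1/m$, Theorem 4.2 gives $m=2$.

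Every $n_p$ is therefore even. Moreover, each class contains a line of odd multiplicity. Otherwise the pencil would be spanned by two squares and would not be primitive.

**Step 1: the foliation.** Put $N=|\mathcal A|$, and let $N_p$ be the number of lines of $\mathcal A$ through $p$. Define
$$D=(\text{a generic member})+\sum(\mu_Z-1)Z,$$
where $Z$ runs over the components of the members other than the three classes, and $\mu_Z$ is its multiplicity. In this section we write $e=\deg D$ and $e_p=\operatorname{mult}_pD$. The square member gives
$$e\ge\tfrac32d,\qquad e_p\ge\tfrac32n_p.$$

For two members $F$ and $G$, the form $G\,dF-F\,dG$ vanishes to order exactly $\mu-1$ along each component of multiplicity $\mu$ of a member. Its divisor of zeros thus has degree $(3d-N)+(e-d)$. The foliation defined by the pencil has degree
$$\delta=2d-2-(3d-N)-(e-d)=N-e-2.$$
We have $\delta\ge1$, since not all its leaves are lines.

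The initial part of the form at $p$ is $w\,(x\,dy-y\,dx)$, where $w$ is a non-zero binary form of degree $2n_p-2$. The tangent cone of the divisor of zeros divides $w$. The same count therefore gives
$$t_p:=N_p-e_p-2\ge0.$$

We have the identity
$$(N_p-1)(N_p-2)=\tfrac12e_p^2+\tfrac12e_pN_p+t_p\big(\tfrac32e_p+t_p+1\big).$$
By (2.1) and (2.2), $\sum e_pN_p=eN$ and $\sum e_p^2\ge e^2$. The right-hand side in Lemma 5.2 equals $e^2+e+\delta^2-\delta$. Put
$$\eta=\delta-1-\tfrac e2,\qquad g_p=t_p\big(\tfrac94n_p+t_p+1\big).$$
The lemma then yields
$$\sum_pg_p\le\delta\eta.\tag{5.1}$$
In particular $\eta\ge0$.

**Step 2: the smallest class.** Choose a class with the smallest number $N'$ of distinct lines, and put $\psi=\delta+2-N'$. Since $N'\le N/3$, we have
$$\psi\ge\tfrac23\eta+2.\tag{5.2}$$

Let $o\ge1$ be the number of lines of odd multiplicity in this class. At least $2N'-d$ of its lines have multiplicity one. Since $d\le\frac23e=\frac43(\delta-1-\eta)$, this gives
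$$o>\tfrac23(\delta+2\eta)-2\psi.\tag{5.3}$$

**Step 3: the odd lines.** Let $N'_p$ be the number of lines of the chosen class through $p$, and let $o_p$ be the number of these with odd multiplicity. The integer $o_p$ is even, because $n_p$ is. Put
$$h_p=N_p-N'_p-e_p=t_p+2-N'_p.$$
For each line $L$ of the class, (2.1) gives $\sum_{p\in L}h_p=N-N'-e=\psi$. Summing over the odd lines, we obtain
$$o\,\psi=\sum_po_ph_p.\tag{5.4}$$

We bound this sum in two ways. Consider a point with $o_p\ge2$. It satisfies $h_p\le t_p+2-o_p$ and $n_p\ge o_p$. Hence
$$4g_p-13\,o_ph_p\ \ge\ 4t_p^2-4(o_p-1)t_p+13\,o_p(o_p-2)\ \ge\ 0.$$
Indeed, the middle expression is $4t_p(t_p-1)$ when $o_p=2$, and it has negative discriminant in $t_p$ when $o_p\ge4$. With (5.1) and (5.4), this gives
$$o\,\psi\le\tfrac4{13}\delta\eta.\tag{5.5}$$

The other two classes have at most $2n_p$ lines through $p$, so $h_p\le n_p/2$. Also $h_p\le t_p$ when $o_p\ge2$. At such a point, $h_p>0$ therefore implies $g_p\ge\frac{11}2h_p^2$. Since two lines meet only once, $\sum o_p^2\le2\sum o_p(o_p-1)\le2o^2$. Applying the Cauchy–Schwarz inequality to the positive terms of (5.4), we get
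$$\psi^2\le\tfrac4{11}\delta\eta.\tag{5.6}$$

**Step 4: conclusion.** Consider the concave function $P(s)=s\big(\frac23(\delta+2\eta)-2s\big)$. By (5.2) and (5.6), $\psi$ is positive and lies between $s_0=\frac23\eta$ and $s_1=\sqrt{4\delta\eta/11}$. Using $\delta+2\eta\ge2\sqrt{2\delta\eta}$, we have
$$P(s_0)=\tfrac49\delta\eta,\qquad P(s_1)\ge\Big(\frac{8\sqrt2}{3\sqrt{11}}-\frac8{11}\Big)\delta\eta\ge\tfrac25\delta\eta.$$
By (5.3), it follows that $o\,\psi>P(\psi)\ge\frac25\delta\eta$. This contradicts (5.5). ∎

## 6. Translated components

### 6.1. Consequences

**Corollary 6.1.** *Let $W$ be a component of $V(\mathcal A)$ of dimension at least two. Suppose that $\mathcal A$ is real, or that no coordinate is identically $-1$ on $W$. Then $W$ contains $1$, and is therefore determined by the combinatorics. In all cases, if $W$ is translated then it has dimension two and order two.*

*Proof.* Suppose that $W$ is translated. Its pencil has $k\ge3$, and a member with $1<m_c<\infty$. This member is not completely reducible, by Theorem 2.3. Theorem 4.2 forces $k=3$ and $m_c=2$, and shows that no other member has finite multiplicity greater than one. Thus $W$ has dimension two and order two, and $m_c|\chi|=3$.

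By Theorem 5.1, $F_c$ is not a square. It therefore contains a line of $\mathcal A$ with odd multiplicity. By Theorem 2.2, the corresponding coordinate is identically $-1$ on $W$.

If $\mathcal A$ were real, then so would be the pencil, its base points and, by uniqueness, $F_c$. This contradicts Proposition 4.3. ∎

**Corollary 6.2.** *Let $W$ be a translated component of order $m\ge5$. Then $W$ has dimension one, and its pencil is that of a multinet with three classes. Two of the classes lie in $\mathcal A$. The lines of the third class which are missing from $\mathcal A$ have multiplicities divisible by $m$, or by $m/2$ if $m\equiv2\pmod4$.*

*Proof.* Corollary 6.1 gives $k=2$. Consider the members with $1<m_c<\infty$, and suppose that one of them is not completely reducible. If it were the only such member, Theorem 4.2 would give $m_c\le4$, which is impossible since $m$ would divide $m_c$. Hence $|\chi|\ge\frac32-1/m_c$, and the same theorem gives $m_c=2$.

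Since $m\ge5$, one of these members must be completely reducible. It is unique by Theorem 2.3. If $m'$ is its multiplicity, then $m$ divides $\operatorname{lcm}(2,m')$ by Theorem 2.2. ∎

Theorem 4.2 also applies to the pencils which produce isolated characters.

**Corollary 6.3.** *Suppose that $Au^n+Bv^n+Cw^n=0$ with $n\ge7$, where the three terms are pairwise coprime ternary forms of the same positive degree. If $A$, $B$ and $C$ are products of linear forms, then so are $u$, $v$ and $w$.*

*Proof.* Take $\mathcal A=\{ABC=0\}$. Each of the three members satisfies $m_c|\chi|\ge n-3>3$. ∎

### 6.2. Examples

**Example 6.4** (Deleted monomial arrangements). Delete the line $z=0$ from the multinet
$$x^m(y^m-z^m)+y^m(z^m-x^m)+z^m(x^m-y^m)=0.$$
This gives the translated components of order $m$ studied in [CDS03]. So every order occurs in Corollary 6.2.

**Example 6.5** (Double star). Let $\zeta$ be a primitive fifth root of unity, and put
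$$F_\pm=\prod_{k=0}^4\Big(\frac{1\pm\sqrt5}2\,z-\zeta^kx-\zeta^{-k}y\Big).$$
Then $F_+-F_-=5\sqrt5\,z\,(z^2-xy)^2$. The arrangement $zF_+F_-=0$ is that of [LX24], and its multiple fibre is a conic. Thus Corollary 6.2 does not extend to order two. The conic contains five base points, each with $e_p=1$, so (4.1) is an equality.

**Remark 6.6.** The converse of the last statement of Theorem 3.3 is false. The four arrangements of eleven lines in [Rod25, Section 9] have distinct homology inclusions. They are Galois conjugate, and therefore have the same characteristic variety [Suc26].
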